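\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact Curie temperature for the Ising model on hyperbolic counterparts of Archimedean and Laves lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact Curie temperature of the Ising ferromagnet on an infinite family of lattices in the hyperbolic plane. The family contains deformations of seven Archimedean lattices and of their Laves duals. For the enhanced binary tree, a tiling by regular polygons with the single vertex type $(3,4,3,4^2)$, we find $\tanh(J/k_BT_c)=(\sqrt{17}-3)/4$. Its dual, B\"or\"oczky's pentagonal tiling, has the Curie temperature of the square lattice. We also determine the critical behaviour of the boundary magnetization, and locate a second transition at which the half-lattice with free boundary conditions orders.
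\end{abstract}

\section{Introduction}

Exact transition temperatures are the reference points against which approximate and numerical methods in statistical mechanics are judged. Most of those we know belong to the two dimensional Ising model.

Kramers and Wannier \cite{KW} located the transition on the square lattice by duality, and Onsager \cite{Onsager} confirmed it by computing the free energy. Other lattices followed one at a time, until Codello \cite{Codello} gave the Curie temperatures of all Archimedean and Laves lattices; see also \cite{PBM}. Li \cite{Li} and Cimasoni and Duminil-Copin \cite{CDC} then proved an algebraic criterion, which in \cite{CDC} covers every doubly periodic planar graph. Some non-periodic flat lattices are known to be critical when their couplings are adapted to the geometry \cite{Baxter,Lis}. Recent work has turned to bounds in terms of the largest coordination number \cite{JB,Schurmann}, again for periodic lattices in the Euclidean plane.

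Much less is known in the hyperbolic plane. On a tree with branching number $b$ the critical point is given by $b\tanh(J/k_BT)=1$ \cite{Lyons}. For tilings with finite faces the Curie temperature has been estimated from series expansions, corner transfer matrices and simulations \cite{RNO,Krcmar,BPR}. Since the boundary of a large region is comparable to its volume, there can be a second transition, at which the system orders with free boundary conditions \cite{Wu}. A standard test case is the enhanced binary tree \cite{NH}, on which this second transition was studied by approximate renormalization and Monte Carlo methods \cite{Baek}. To our knowledge, neither temperature has been given in closed form for a tiling of the hyperbolic plane with finite faces and uniform coupling.

In this paper we obtain such closed forms. We stack copies of an arbitrary periodic planar row, multiplying the number of cells by an integer $b$ at each step. For $b=1$ the lattice is flat, and we recover seven of the eleven lines of the table of critical temperatures in \cite{Codello}. For $b\ge2$ it is hyperbolic, and the Fourier analysis behind \cite{Codello,Li,CDC} is not available. We use instead a recursion for the magnetization of the top row. It extends to hyperbolic lattices the formulas of McCoy and Wu \cite{MW} and of Peschel \cite{Peschel} for flat layered systems.

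\section{Hyperbolic Archimedean and Laves lattices}

A \emph{band} is a graph drawn without crossings in a horizontal strip, invariant under a horizontal translation, with finitely many sites and links per period. Multiple links and loops are allowed. The sites on the two boundary lines are the upper and lower \emph{terminals}, and links do not meet these lines elsewhere. A \emph{row} is a connected band with one upper and one lower terminal per period.

Take copies $R_n$, $n\in\mathbb Z$, of a row $R$, with $R_{n+1}$ below $R_n$, and fix an integer $b\ge1$. There are two ways of joining them.
\begin{itemize}
\item In the \emph{merged} lattice $R_b^{\rm mer}$, the upper terminals of $R_{n+1}$ are divided into groups of $b$ consecutive ones. Successive groups are identified with successive lower terminals of $R_n$.
\item In the \emph{decimated} lattice $R_b^{\rm dec}$, every $b$-th upper terminal of $R_{n+1}$ is identified, in order, with a lower terminal of $R_n$. The other upper terminals are left unattached.
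\end{itemize}
The offset at each junction is arbitrary and will play no role. The rows with $n\ge0$ form the \emph{half-lattice}, and finitely many consecutive rows form a \emph{slab}. A slab is a band with the period of its top row. In both cases the upper terminals of the top row are kept distinct.

For $b=1$ the two constructions give the same doubly periodic lattice $\Lambda$. Table~1 lists rows for which $\Lambda$ is Archimedean. For $b\ge2$ we draw $R_n$ in the Poincar\'e half-plane between the heights $b^{-n}$ and $b^{-n-1}$, with period $b^{-n}$. The cells of all the rows are then congruent and tile the hyperbolic plane.

\begin{table}[t]
\centering
\begin{tabular}{lp{11.8cm}}
\hline
$\Lambda$ & Row $R$\\
\hline
$(3,12^2)$ & The row of $(6^3)$ with every corner of the zigzag replaced by a triangle.\\
$(4,8^2)$ & A chain of 4-cycles joined by horizontal links. Their bottom sites are the lower terminals and their top sites carry stems.\\
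$(6^3)$ & A zigzag chain. The lower corners are the lower terminals and the upper corners carry stems.\\
$(3,6,3,6)$ & A chain whose links are alternately bases of upward and downward triangles. The apexes are the terminals.\\
$(4^4)$ & A chain of lower terminals, each carrying a stem.\\
$(3^3,4^2)$ & The row of $(4^4)$ placed on top of the row of $(3^6)$.\\
$(3^6)$ & A chain of lower terminals, each link being the base of a triangle whose apex is an upper terminal.\\
\hline
\end{tabular}
\caption{Rows of seven Archimedean lattices. A stem is a vertical link ending at an upper terminal. Merging produces double links in the case of $(3^6)$.}
\end{table}

The dual row $R^*$ has a site in each face that $R$ cuts out of the strip, and a link across each link of $R$. Its terminals are the \emph{gaps}, that is, the faces between consecutive terminals of $R$. It is again a row, and $R^{**}=R$. Merging $b$ terminals closes $b-1$ out of every $b$ gaps, while decimation joins $b$ gaps into one. Hence the dual of $R_b^{\rm mer}$ is $(R^*)_b^{\rm dec}$, and the dual of $R_b^{\rm dec}$ is $(R^*)_b^{\rm mer}$. The duals of the rows in Table~1 give deformations of the corresponding Laves lattices.

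The simplest example is the merged lattice of $(4^4)$ with $b=2$. It is a binary tree with links added between neighbours in each generation, the enhanced binary tree in its version of infinite width. Around every site the faces are, in cyclic order, $(3,4,3,4,4)$. The angles of these five regular polygons add up to $390^\circ$ in the flat limit, and the sum decreases to zero as the common hyperbolic side length grows. For one side length it is $360^\circ$, so the lattice is a tiling by regular polygons with a single vertex type. Such tilings are called semi-regular \cite{DG}; this one is not vertex-transitive. Its dual is B\"or\"oczky's tiling by congruent pentagons \cite{Boroczky}, which plays the role of a Laves lattice.

\section{Ising model}

A spin $\sigma_x=\pm1$ sits at each site, and a configuration has weight
\[
\exp\Big\{K\sum_{\av{x,y}}\sigma_x\sigma_y\Big\},\qquad K=J/k_BT>0 .
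\]
We put $v=\tanh K$ and $\sigma_I=\prod_{x\in I}\sigma_x$. Identified terminals may also be regarded as joined by links of infinite strength. The spontaneous magnetization $\av{\sigma_x}^+$ is defined as a limit of finite regions with $+$ boundary conditions. It vanishes at every site exactly when the Gibbs state is unique, and the Curie temperature $T_c$ is the point where it appears.

We use four standard facts.
\begin{enumerate}
\item[(i)] A band is a one dimensional system. By the transfer matrix method it has a unique Gibbs state, which is analytic in the couplings and fields and has exponentially decaying truncated correlations.
\item[(ii)] For nonnegative couplings and fields, $\av{\sigma_I}$ is nonnegative and nondecreasing in each of them, and $\av{\sigma_I\sigma_{I'}}\ge\av{\sigma_I}\av{\sigma_{I'}}$ \cite{Griffiths}.
\item[(iii)] Let $S$ be a subgraph containing $x$. Let $\partial S$ be a set of sites of $S$ that includes all those which are frozen, carry a field, or meet a link outside $S$. Write $\av{\cdot}_S$ for the free, zero field average on $S$ alone. The Simon--Lieb inequalities \cite{SL} are
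\begin{equation}\label{SL}
\av{\sigma_x}\le\sum_{t\in\partial S}\av{\sigma_x\sigma_t}_S,\qquad
\av{\sigma_x\sigma_z}\le\sum_{t\in\partial S}\av{\sigma_x\sigma_t}_S\av{\sigma_t\sigma_z},
\end{equation}
the second in zero field and for $z\in\partial S$ or $z\notin S$.
\item[(iv)] In zero field, the correlation of an even number of spins on the outer face of a finite plane graph, listed in cyclic order, is the Pfaffian of their pair correlations \cite{GBK}.
\end{enumerate}

It is convenient to write (iv) with anticommuting variables $\theta_i$, one for each of a set of boundary sites labelled in order. Let $\theta_I$ be the ordered product over $I$, and $A_{ij}=\sgn(j-i)\av{\sigma_i\sigma_j}$. Then
\begin{equation}\label{wick}
\Omega=\sum_I\av{\sigma_I}\theta_I=\exp\sum_{i<j}A_{ij}\theta_i\theta_j,\qquad
\partial_i\Omega=\sum_jA_{ij}\theta_j\Omega .
\end{equation}
We use the scalar product in which the $\theta_I$ are orthonormal. The left derivative $\partial_i$ is then adjoint to left multiplication by $\theta_i$.

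For a band $G$ in zero field with one upper terminal per period, let $g_G(j)$ be the correlation of two upper terminals $j$ periods apart, and define its first moment
\[
M(G)=\sum_{j\ge1}j\,g_G(j).
\]
For a row $R$ with an upper terminal $t$ and lower terminals $s_j$, define
\begin{equation}\label{lambda}
\lambda_R(K)=\sum_{j\in\mathbb Z}\av{\sigma_t\sigma_{s_j}}_R .
\end{equation}
This function is analytic and nondecreasing, vanishes at $K=0$, and diverges as $K\to\infty$. It therefore takes each positive value once. We also write $m_R<1$ for the magnetization of $t$ when all the $s_j$ are frozen to $+1$. By \eqref{SL}, $m_R\le\lambda_R$.

\paragraph{The boundary magnetization.}
Let $G$ be a band with one upper terminal per period, connected to a line of spins frozen to $+1$ along its lower side. A field $0<h\le\infty$ on the lower terminals of a slab is of this form, if we draw it as links of strength $h$ to the frozen line. Let $G^*$ be the dual band, with spins $\mu$ in zero field and couplings $\tanh K_e^*=e^{-2K_e}$. We show that the magnetization $m$ of the upper terminals of $G$ satisfies
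\begin{equation}\label{moment}
\frac1{m^2}=1+4M(G^*).
\end{equation}
This is a consequence of the duality of boundary correlations, whose finite volume form is studied in \cite{GP}. We give a direct derivation.

Label the upper terminals by integers, and let gap $i$ lie between terminals $i$ and $i+1$. Take a finite piece of $G^*$, and restrict the spins of $G$ to configurations that are $+1$ far away and whose domain walls lie in this piece. The low temperature expansion of $G$ is the high temperature expansion of $G^*$. Hence the walls end at a given set $W$ of gaps with probability $\av{\mu_W}/Z$, where $Z=\sum_W\av{\mu_W}$. The spin of terminal $k$ is then
\[
s_k(W)=(-1)^{\#\{i\in W:\ i<k\}} .
\]
Let $\Omega$ be the function \eqref{wick} for the gaps, and let $F=\sum_Ws_0(W)\theta_W$, summed over sets of both parities. Put $\epsilon_i=1$ for $i\ge0$ and $\epsilon_i=-1$ for $i<0$. Adding or removing the gap $i$ multiplies $s_0$ by $\epsilon_i$. Moreover
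\[
\partial_i\theta_W=\tfrac12(s_i-s_{i+1})\,\theta_{W\setminus\{i\}},\qquad
\theta_i\theta_W=\tfrac12(s_i+s_{i+1})\,\theta_{W\cup\{i\}} .
\]
Writing $q(i)=\av{\sigma_0\sigma_i}$ and $\gamma_i=\epsilon_i[q(i)+q(i+1)]$, we obtain
\[
(F,\partial_i\Omega)=\tfrac12Z\epsilon_i[q(i)-q(i+1)],\qquad (F,\theta_i\Omega)=\tfrac12Z\gamma_i .
\]
Insert these in \eqref{wick} and let the piece exhaust $G^*$. The dual correlations are dominated by the exponentially decaying function $w=g_{G^*}$, so
\[
q(i)-q(i+1)=\sum_{d\ge1}w(d)\,(\gamma_{i+d}-\gamma_{i-d}),\qquad i\ge0 .
\]
In the limit $q$ is even, which gives $\gamma_{-1-j}=-\gamma_j$ and $\sum_{j=-d}^{d-1}\gamma_j=0$. Summing over $0\le i\le L$ therefore leaves
\[
1-q(L+1)=\sum_{d\ge1}w(d)\sum_{j=L-d+1}^{L+d}\gamma_j .
\]
As $L\to\infty$ we have $q(L)\to m^2$ and $\gamma_L\to2m^2$. Thus $1-m^2=4m^2M(G^*)$, which is \eqref{moment}.

\paragraph{Adding a row.}
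Let $G$ be a band in zero field with one upper terminal per period. Place a row $S$ on top of it, identifying the terminals one to one, and call the result $G'$. We show that
\begin{equation}\label{glue}
M(G')=M(S)+\lambda_S^2\,M(G).
\end{equation}

Let $t_i$ be the common terminals and $x_k$ the upper terminals of $S$. Work first with finite pieces of $G$ and $S$. Let $\Omega_G$ and $\Omega_S$ be their functions \eqref{wick} for the $t_i$, with matrices $A$ and $B$. Expanding the distribution of the $\sigma_{t_i}$ in monomials gives, for any set $X$ of sites of $S$,
\begin{equation}\label{expand}
\av{\sigma_X}_{G'}=\frac1Z\sum_I\av{\sigma_I}_G\av{\sigma_X\sigma_I}_S,\qquad Z=(\Omega_G,\Omega_S).
\end{equation}
Put $p_k=\sum_i\av{\sigma_{x_k}\sigma_{t_i}}_S\,\theta_i$. Applying (iv) to $S$, we have
\begin{align*}
\sum_I\av{\sigma_{x_0}\sigma_I}_S\,\theta_I&=p_0\Omega_S,\\
\sum_I\av{\sigma_{x_{-j}}\sigma_{x_0}\sigma_I}_S\,\theta_I&=\big[\av{\sigma_{x_{-j}}\sigma_{x_0}}_S+\sgn(j)\,p_{-j}p_0\big]\Omega_S .
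\end{align*}
Define
\[
f_i=\frac{(\Omega_G,\theta_i\,p_0\Omega_S)}{Z},\qquad
u_i=\frac{(\Omega_G,\partial_i(p_0\Omega_S))}{Z}.
\]
Up to signs, these are sums over complementary sets of the nonnegative terms in \eqref{expand} for $X=\{x_0,t_i\}$. Hence $|f_i|+|u_i|\le\av{\sigma_{x_0}\sigma_{t_i}}_{G'}$, which decays exponentially in $|i|$, uniformly in the size of the pieces. Equation \eqref{wick}, applied to $G$ and then to $S$, gives
\[
f_i=\sum_jA_{ij}u_j,\qquad u_i=\av{\sigma_{x_0}\sigma_{t_i}}_S+\sum_jB_{ij}f_j .
\]
By dominated convergence along a subsequence, the same relations hold for the infinite bands. There, with $\beta(r)=\av{\sigma_{x_0}\sigma_{t_r}}_S$, equation \eqref{expand} becomes
\begin{equation}\label{diff}
\sgn(j)\,\big[g_{G'}(|j|)-g_S(|j|)\big]=\sum_i\beta(i+j)f_i,\qquad j\in\mathbb Z .
\end{equation}
The case $j=0$ holds because $p_0^2=0$.

The matrices $A$ and $B$ are now antisymmetric and translation invariant. Therefore $\sum_iA_{ij}=\sum_iB_{ij}=0$ and $\sum_iiA_{ij}=-2M(G)$. It follows that
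\[
\sum_iu_i=\lambda_S,\qquad \sum_if_i=0,\qquad \sum_iif_i=-2\lambda_SM(G).
\]
Multiplying \eqref{diff} by $j$ and summing gives $2M(G')-2M(S)=-\lambda_S\sum_iif_i$, which is \eqref{glue}.

We now return to a band $G$ with a frozen lower line, place the row $R$ on top of it, and denote the old and new boundary magnetizations by $m$ and $m'$. The dual of the new band is $R^*$ placed on top of $G^*$. By \eqref{moment} and \eqref{glue},
\[
\frac1{m'^2}=1+4M(R^*)+\lambda_{R^*}^2\Big(\frac1{m^2}-1\Big).
\]
To identify the coefficients, let $G$ consist of isolated terminals in a field $h$, so that $m=\tanh h$. For $h=\infty$ we have $m'=m_R$, and for $h\to0$ we have $m'\sim\lambda_Rh$. Hence $1+4M(R^*)=m_R^{-2}$ and
\begin{equation}\label{duallambda}
\lambda_{R^*}(K^*)=1/\lambda_R(K).
\end{equation}
For every $G$, writing $\lambda=\lambda_R$, we conclude that
\begin{equation}\label{row}
\frac1{m'^2}=\frac1{\lambda^2m^2}+\Big(\frac1{m_R^2}-\frac1{\lambda^2}\Big),
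\end{equation}
and the bracket is nonnegative. Using \eqref{row} twice and letting $h\to0$ shows that $\lambda$ is multiplicative when two rows are placed one on top of the other.

\paragraph{Crossing a junction.}
Decimation only changes which sites are called terminals, so it leaves $m$ unchanged. Merging changes $m$, but in the dual band it only replaces $w(j)$ by $w(bj)$.

The sequence $w$ is convex. Indeed, for $j\ge2$, (iv) gives
\[
\av{\mu_0\mu_1\mu_j\mu_{j+1}}=w(1)^2-w(j)^2+w(j-1)w(j+1),
\]
and by (ii) the left side is at least $w(1)^2$. So $w(j)^2\le w(j-1)w(j+1)$. For $j=1$ this is (ii) itself. Convexity follows from the inequality between geometric and arithmetic means.

Put $M=\sum_{i\ge1}iw(i)$, $M_b=\sum_{j\ge1}jw(bj)$ and $\Delta(r)=\max(1-|r|/b,0)$. By convexity, for $j\ge1$ and $i\ge0$ respectively,
\[
b\,w(bj)\le\sum_i\Delta(i-bj)\,w(i),\qquad w(i)\le\sum_{j\ge0}\Delta(i-bj)\,w(bj).
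\]
Multiply the first inequality by $bj$ and sum over $j$, using $\sum_jbj\,\Delta(i-bj)=i$. Multiply the second by $i$ and sum over $i$, using $\sum_ii\,\Delta(i-bj)=b^2j$ for $j\ge1$ and $\sum_{i\ge0}i\,\Delta(i)=(b^2-1)/6$. The result is
\[
b^2M_b\le M\le b^2M_b+\frac{b^2-1}6 .
\]
By \eqref{moment}, the magnetization $m_b$ of the merged terminals satisfies
\begin{equation}\label{merge}
\frac1{b^2m^2}+\frac13\Big(1-\frac1{b^2}\Big)\le\frac1{m_b^2}\le\frac1{b^2m^2}+\Big(1-\frac1{b^2}\Big).
\end{equation}
The two bounds have the same coefficient of $1/m^2$. This is what makes the critical point exactly computable.

\section{Critical temperatures}

To each lattice we associate the function
\begin{equation}\label{kappa}
\kappa=b\,\lambda_R(K)\quad\text{for }R_b^{\rm mer},\qquad
\kappa=\lambda_R(K)\quad\text{for }R_b^{\rm dec}.
\end{equation}
The following statements hold for every row $R$ and every integer $b\ge1$.
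\begin{enumerate}
\item[(a)] The lattice has a unique Gibbs state if $\kappa<1$, and is spontaneously magnetized if $\kappa>1$. Its Curie temperature is thus the unique solution of $\kappa=1$.
\item[(b)] The spontaneous magnetization $m$ of the upper terminals of the half-lattice vanishes for $\kappa\le1$. For $\kappa>1$,
\begin{equation}\label{mag}
m_0^2\le m^2\le3m_0^2,\qquad m_0^2=m_R^2\,\frac{\kappa^2-1}{\kappa^2-m_R^2},
\end{equation}
and $m=m_0$ for the decimated lattices.
\item[(c)] Let $g(j)$ be the correlation of two upper terminals, $j$ periods apart, in the half-lattice with free boundary conditions. Then $\sum_jj\,g(j)<\infty$ if $\kappa<b$, and $\inf_jg(j)>0$ if $\kappa>b$. We call $T_f$ the solution of $\kappa=b$.
\end{enumerate}

\paragraph{The ordered phase.}
Consider a slab of $n$ rows with a field $h$ on its lower terminals. Let $m_n$ be the magnetization of an upper terminal, and $Y_n=m_n^{-2}$. One passes from $n$ to $n+1$ by crossing a junction and adding a row. Put
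\[
\eta=m_R^{-2}-\kappa^{-2}=(m_R^{-2}-\lambda^{-2})+(\lambda^{-2}-\kappa^{-2}).
\]
Both brackets are nonnegative, and $\eta>0$ when $\kappa\ge1$. Equations \eqref{row} and \eqref{merge} give $Y_1=\lambda^{-2}\coth^2h+m_R^{-2}-\lambda^{-2}$ and
\begin{equation}\label{rec}
\kappa^{-2}Y_n+\frac\eta3\le Y_{n+1}\le\kappa^{-2}Y_n+\eta ,
\end{equation}
with equality on the right for the decimated lattices.

For $h=\infty$, $m_n$ decreases to $m$. If $\kappa\le1$, the lower bound in \eqref{rec} forces $Y_n\to\infty$. If $\kappa>1$, the limit of $Y_n$ lies between $\frac13\eta/(1-\kappa^{-2})$ and $\eta/(1-\kappa^{-2})$. This proves (b). The full lattice is connected and is obtained from the half-lattice by adding links. By (ii), it is therefore magnetized at every site when $\kappa>1$.

\paragraph{The disordered phase.}
Letting $h\to0$ in \eqref{rec} at fixed $n$ gives $m_n\sim\lambda\kappa^{n-1}h$. In a zero field slab of $n$ rows, every upper terminal $t$ therefore satisfies
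\begin{equation}\label{response}
\sum_{z\ \rm lower}\av{\sigma_t\sigma_z}=\lambda\kappa^{n-1}\le\kappa^n .
\end{equation}
By translation invariance, the sum over the upper terminals $t$ for a fixed lower terminal $z$ consists of some of the same terms. It is also at most $\kappa^n$.

Suppose $\kappa<1$. To pass to the full lattice we decompose correlations according to the extreme rows reached, in the spirit of the Hammersley--Welsh argument for self-avoiding walks \cite{HW}. Fix a site $x$, which we may take in $R_0$. In the zero field slab $R_{-i},\dots,R_j$, let $P(i,j)$ and $Q(i,j)$ be the sums of $\av{\sigma_x\sigma_y}$ over its upper and its lower terminals $y$, respectively. Below, $C$ and $C'$ depend only on $R$, $b$ and $K$.

Let $u$ be a site of $R_{-i}$ or an upper terminal of $R_{-i+1}$. It lies within a bounded distance of an upper terminal $t$ of the slab, so (ii) gives $\av{\sigma_u\sigma_z}\le C\av{\sigma_t\sigma_z}$ for all $z$. By \eqref{response}, the correlations of $u$ with the lower terminals add up to at most $C\kappa^{i+j}$. The same holds with top and bottom exchanged. In particular,
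\[
Q(0,j)\le C\kappa^j,\qquad P(i,0)\le C\kappa^i .
\]
Now apply the second inequality \eqref{SL}, taking for $S$ the slab without its top row and for $\partial S$ the upper terminals of $S$ together with $z$. Sum over the lower terminals $z$. Repeating the argument with the bottom row removed, we find
\begin{align*}
Q(i,j)&\le Q(i-1,j)+C\kappa^{i+j}P(i-1,j),\qquad i\ge1,\\
P(i,j)&\le P(i,j-1)+C\kappa^{i+j}Q(i,j-1),\qquad j\ge1 .
\end{align*}
The largest value $U_n$ of $P$ and $Q$ for $i+j\le n$ thus obeys $U_n\le\max\{C,(1+C\kappa^n)U_{n-1}\}$, so it stays bounded. Inserting this bound and iterating gives $Q(i,j)\le C'\kappa^j$ and $P(i,j)\le C'\kappa^i$.

Finally, apply the first inequality \eqref{SL} to a finite piece of the slab $R_{-n},\dots,R_n$. By (i), the contribution of its two vertical sides vanishes as the width grows. Hence
\[
\av{\sigma_x}^+\le P(n,n)+Q(n,n)\le2C'\kappa^n
\]
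for every $n$. The spontaneous magnetization is zero, which completes the proof of (a).

\paragraph{Free boundary conditions.}
We mark with a star the quantities of the dual lattice at the dual coupling. Duality exchanges merging and decimation, so \eqref{duallambda} and \eqref{kappa} give
\begin{equation}\label{dualkappa}
\kappa\,\kappa^*=b .
\end{equation}
A free slab of $n$ rows, with correlations $g_n(j)$, is dual to a slab of the dual lattice with frozen lower terminals. By \eqref{moment}, $1+4\sum_jj\,g_n(j)=(m_n^*)^{-2}$. As $n\to\infty$, $g_n$ increases to $g$. By (b), the limit of the sum is finite when $\kappa^*>1$, that is, when $\kappa<b$.

Suppose now that $\kappa>b$, so that $\kappa^*<1$. By duality $g_n(j)=Z_-/Z_+$. Here $Z_+$ is the partition function of the dual slab with all terminals frozen to $+1$. In $Z_-$, an interval $I$ of $j$ upper terminals is frozen to $-1$ instead. The ratio is taken in the limit of infinite width.

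For $j>2D$, release the first $D$ and the last $D$ terminals of $I$, and call $I'$ the remaining interval. Each partition function increases by a factor of at most $C^D$, and becomes $Z'_\pm$. If we regard $I'$ as a single spin, its magnetization is $(Z'_+-Z'_-)/(Z'_++Z'_-)$. We apply the first inequality \eqref{SL} twice, first releasing the terminals outside $I$ and then untying $I'$. This gives
\[
\frac{Z'_+-Z'_-}{Z'_++Z'_-}\le\sum_{y\in I'}\ \sum_{z\notin I}\av{\mu_y\mu_z}\le2\sum_{d>D}d\,g^*(d)+j\,(\kappa^*)^n ,
\]
where $z$ runs over upper and lower terminals of the free dual slab, and the last term comes from \eqref{response}. Since $\kappa^*<b$, the first part of (c) applies to $g^*$. We can therefore choose $D$, independently of $j$, so that the first term is at most $1/4$. For large $n$ the right side is then below $1/2$, and $Z'_-/Z'_+\ge1/3$. Thus $g(j)\ge C^{-D}/3$ for all $j>2D$. Since $g(j)>0$ for the remaining $j$, this proves (c).

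\paragraph{Explicit values.}
It remains to compute $\lambda$. In zero field, correlations factorize across any site whose removal disconnects the graph, so the sums \eqref{lambda} are geometric series. Two sites of an isolated triangle have correlation $\tau=v/(1-v+v^2)$. Adjacent and opposite sites of an isolated 4-cycle have correlations $\alpha=(v+v^3)/(1+v^4)$ and $\delta=2v^2/(1+v^4)$. The row of $(3^3,4^2)$ is handled by multiplicativity. The results are in Table~2.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lll}
\hline
$\Lambda$ & Sum \eqref{lambda} & $\lambda(v)$\\
\hline
$(3,12^2)$ & $\dfrac{2v^2\tau^2}{1-v^2\tau^2}$ & $\dfrac{2v^4}{(1-v)(1-v+2v^2)}$\\
$(4,8^2)$ & $v\delta+\dfrac{2v^2\alpha^2}{1-v\delta}$ & $\dfrac{2v^3(1+v)}{1-2v^3+v^4}$\\
$(6^3)$ & $2v^2+2v^4+\cdots$ & $\dfrac{2v^2}{1-v^2}$\\
$(3,6,3,6)$ & $\dfrac{2\tau^2}{1-\tau^2}$ & $\dfrac{2v^2}{(1-v)^2(1+v^2)}$\\
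$(4^4)$ & $v(1+2v+2v^2+\cdots)$ & $\dfrac{v(1+v)}{1-v}$\\
$(3^3,4^2)$ & $\lambda_{(4^4)}\,\lambda_{(3^6)}$ & $\dfrac{2v^2(1+v)}{(1-v)^3}$\\
$(3^6)$ & $\dfrac{2\tau}{1-\tau}$ & $\dfrac{2v}{(1-v)^2}$\\[4pt]
\hline
\end{tabular}
\caption{The function $\lambda$ for the rows of Table~1. For the dual rows it follows from \eqref{duallambda}.}
\end{table}

For every $b$, the Curie point of the merged lattice is the root in $(0,1)$ of $b\lambda(v)=1$, and $k_BT_c/J=1/\operatorname{arctanh}v_c$. By \eqref{duallambda}, the merged lattice built from the dual row has $k_BT_c/J=-2/\log u$, where $u$ is the root in $(0,1)$ of $\lambda(u)=b$. Table~3 gives these values for $b=2$. The decimated lattices need no further calculation, since for every $b$ they have the Curie temperature of the flat lattice.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llcccc}
\hline
 & & \multicolumn{2}{c}{merged, $b=2$} & \multicolumn{2}{c}{decimated, any $b$}\\
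$\Lambda$ & $v_c$ of $R_2^{\rm mer}$ & $R$ & $R^*$ & $R$ & $R^*$\\
\hline
$(3,12^2)$ & $2/\big(1+\sqrt{4\sqrt5-3}\big)$ & 1.5036 & 7.3038 & 1.2315 & 5.0071\\
$(4,8^2)$ & root of $1-6v^3-3v^4$ & 1.7763 & 5.4614 & 1.4387 & 3.9310\\
$(6^3)$ & $1/\sqrt5$ & 2.0781 & 5.7708 & 1.5186 & 3.6410\\
$(3,6,3,6)$ & $\big(1+\sqrt5-\sqrt{2+2\sqrt5}\big)/2$ & 2.7708 & 3.1597 & 2.1433 & 2.4055\\
$(4^4)$ & $(\sqrt{17}-3)/4$ & 3.4659 & 3.4659 & 2.2692 & 2.2692\\
$(3^3,4^2)$ & root of $1-3v-v^2-5v^3$ & 3.5562 & 2.1626 & 2.8854 & 1.8205\\
$(3^6)$ & $3-2\sqrt2$ & 5.7708 & 2.0781 & 3.6410 & 1.5186\\
\hline
\end{tabular}
\caption{Curie temperatures $k_BT_c/J$ of the hyperbolic lattices built from the Archimedean rows $R$ and the Laves rows $R^*$. The last two columns coincide with the flat values of \cite{Codello}. They are also the temperatures $k_BT_f/J$ of the merged lattices, for any $b$.}
\end{table}

There are two checks against known results. First, $\lambda=1$ reproduces the critical equations of the flat lattices. For example, it gives $1-4v^3-v^4=0$ for $(4,8^2)$ and $1-2v+3v^2-2v^3-2v^4=0$ for $(3,12^2)$, in agreement with \cite{Codello}. Second, the row of B\"or\"oczky's tiling is a chain of upper terminals, each with a link to a lower terminal. It has $\lambda=ve^{2K}$ and $m_R^{-2}=1+e^{-4K}/\sinh^2K$, so (b) gives
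\[
m^2=\frac{\cosh2K-\coth2K}{\cosh2K-1}
\]
for every $b$. At $b=1$ this is the boundary magnetization of the square lattice \cite{MW}. All the functions in Table~2 have $d\lambda/dv>0$. For these rows and their duals, \eqref{mag} therefore shows that the boundary magnetization vanishes with exponent $1/2$.

For $b\ge2$ the two transitions are distinct, $T_f<T_c$. By \eqref{dualkappa}, the Kramers--Wannier relation maps $T_c$ of a lattice to $T_f$ of its dual. It no longer relates the two Curie temperatures, as it does in the plane. For the enhanced binary tree,
\[
\frac{k_BT_c}J=\frac2{\log\frac{3+\sqrt{17}}4}\approx3.4659,\qquad
\frac{k_BT_f}J=\frac2{\log(1+\sqrt2)}\approx2.2692 .
\]
The estimates of \cite{Baek} for the ordering temperature with a free boundary are $2.15$ and $2.40$ from two approximate renormalization schemes, and $2.45(2)$ from simulations. Our $T_f$ lies between the first two and about $7\%$ below the third. The simulations, which their authors describe as giving a very rough estimate, measure the total magnetization of finite rooted trees. Statement (c) concerns correlations along the top row, and we have not proved that the two criteria coincide.

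\section{Conclusions}

We have found the exact Curie temperature of the Ising model on all lattices obtained by stacking a periodic planar row with $b$-fold merging or decimation. It is fixed by $b\lambda=1$ in the first case and by $\lambda=1$ in the second, where $\lambda$ is computed in a single row. This extends seven Archimedean lattices and their Laves duals to families of exactly solvable hyperbolic lattices, with the values given in Tables 2 and 3. For the half-lattices we have also determined the boundary magnetization, exactly for decimation and within a factor $\sqrt3$ for merging, together with the temperature at which they order with free boundary conditions.

The method requires a row with one terminal per period. We have therefore not treated $(4,6,12)$, $(3,4,6,4)$, $(3^4,6)$ and $(3^2,4,3,4)$, nor the regular hyperbolic tilings. The lattices solved here offer exact benchmarks for the numerical methods used on such tilings, where the large boundary makes extrapolation difficult.

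\begin{thebibliography}{99}
\bibitem{KW} H. A. Kramers and G. H. Wannier, Phys. Rev. \textbf{60}, 252 (1941).
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{Codello} A. Codello, J. Phys. A \textbf{43}, 385002 (2010), arXiv:1008.4720.
\bibitem{PBM} L. Pierre, B. Bernu and L. Messio, arXiv:2501.18569.
\bibitem{Li} Z. Li, Commun. Math. Phys. \textbf{315}, 337 (2012).
\bibitem{CDC} D. Cimasoni and H. Duminil-Copin, Electron. J. Probab. \textbf{18}, no. 44 (2013), arXiv:1209.0951.
\bibitem{Baxter} R. J. Baxter, Proc. R. Soc. Lond. A \textbf{404}, 1 (1986).
\bibitem{Lis} M. Lis, Commun. Math. Phys. \textbf{370}, 507 (2019).
\bibitem{JB} D. N. Joseph and I. Boettcher, Phys. Rev. E \textbf{113}, 064113 (2026); D. N. Joseph, C. M. Walsh and I. Boettcher, arXiv:2605.10017.
\bibitem{Schurmann} T. Sch\"urmann, arXiv:2612.42708.
\bibitem{Lyons} R. Lyons, Commun. Math. Phys. \textbf{125}, 337 (1989).
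\bibitem{RNO} R. Rietman, B. Nienhuis and J. Oitmaa, J. Phys. A \textbf{25}, 6577 (1992).
\bibitem{Krcmar} R. Krcmar, A. Gendiar, K. Ueda and T. Nishino, J. Phys. A \textbf{41}, 125001 (2008).
\bibitem{BPR} N. P. Breuckmann, B. Placke and A. Roy, Phys. Rev. E \textbf{101}, 022124 (2020).
\bibitem{Wu} C. C. Wu, J. Stat. Phys. \textbf{100}, 893 (2000).
\bibitem{NH} T. Nogawa and T. Hasegawa, J. Phys. A \textbf{42}, 145001 (2009).
\bibitem{Baek} S. K. Baek, H. M\"akel\"a, P. Minnhagen and B. J. Kim, Phys. Rev. E \textbf{84}, 032103 (2011), arXiv:1109.6227.
\bibitem{MW} B. M. McCoy and T. T. Wu, Phys. Rev. \textbf{162}, 436 (1967).
\bibitem{Peschel} I. Peschel, Phys. Rev. B \textbf{30}, 6783 (1984).
\bibitem{DG} B. Datta and S. Gupta, arXiv:1806.11393.
\bibitem{Boroczky} K. B\"or\"oczky, Mat. Lapok \textbf{25}, 265 (1974).
\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. \textbf{9}, 466 (1968).
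\bibitem{SL} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980); E. H. Lieb, Commun. Math. Phys. \textbf{77}, 127 (1980).
\bibitem{GBK} J. Groeneveld, R. J. Boel and P. W. Kasteleyn, Physica A \textbf{93}, 138 (1978).
\bibitem{GP} P. Galashin and P. Pylyavskyy, Duke Math. J. \textbf{169}, 1877 (2020).
\bibitem{HW} J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. \textbf{13}, 108 (1962).
\end{thebibliography}

\end{document}
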